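\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\FS}{F\cdot S}
\def\p{{\partial}}

\begin{document}

\title{Anomalous anyons, causality,\\ \& the Hall effect without a critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hall law is known to be mandatory for an anyon with gyromagnetic factor $g\neq2$ when a constant field is tuned to a critical value. We show that it can be mandatory for all fields above a threshold and for any $g$, and we find all field-dependent masses for which this happens. For one of them, every causal motion obeys an exact generalized Hall law even in non-uniform, time-dependent fields. For the original mass formula we determine the precise range of $g$ for which the relativistic effect occurs, and bound the deviation from Hall motion near the critical field.
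\end{abstract}

\section{Introduction}

A charge in crossed planar fields gyrates about a center which drifts according to the Hall law. For particles with non-commuting coordinates, the gyration can be forbidden altogether. The ``exotic'' particle of Duval and Horv\'athy \cite{DH}, with non-commutativity parameter $\theta$, has effective mass $m^*=m(1-e\theta B)$, and only Hall motions survive when
\begin{equation}
B=\frac{1}{e\theta}.
\label{crit}
\end{equation}

The parameter $\theta=s/m^2c^2$ comes from relativistic spin \cite{JaNa}. In Refs.~\cite{AnAn,DH04} a relativistic anyon was given a mass which depends on the spin-field coupling,
\begin{equation}
M^2=m^2+\frac{g}{2}\,\frac{e}{c^2}\,\FS ,
\label{DHmass}
\end{equation}
extending the $g=2$ model of Chou et al.~\cite{CNP}. In a constant field, and for $g\neq2$, the Hall law was found to hold at two critical values of $\FS$. In the non-relativistic limit these become two values of $B$. It was also noted there that (\ref{DHmass}) may be replaced by any function $M(\FS)$ \cite{JMS,Kunzle}.

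Later work \cite{HMS,HP,ZH} developed the non-relativistic theory. The electric field can then be non-uniform \cite{DH,HP}, but $B$ must still equal a critical constant. Critical sectors also occur for massive Carroll particles \cite{ZZZH} and in anti-de Sitter space \cite{BCDFG}, again at isolated values of the parameters. The models we know of which follow the Hall law for every $B$ are massless: Chern-Simons mechanics \cite{DJT} and massless Carroll particles \cite{MZCH}.

In this paper we remove the tuning of the field, its constancy, and the condition $g\neq2$, for massive anyons in the class $M(\FS)$ of \cite{AnAn,DH04}. Our results are the following.
\begin{itemize}
\item[(I)] For the mass (\ref{DHmass}), the Hall law is mandatory only at the first critical field, and only if $-1<g\leq0$ or $g\geq(11+3\sqrt{17})/4$.
\item[(II)] Exactly two types of mass function make it mandatory for \emph{all} fields above a threshold. Both are compatible with any $g$, including $g=2$.
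\item[(III)] For the first type, an exact Hall law holds in non-uniform and time-dependent fields, under an explicit bound on the gradient.
\item[(IV)] If the field or the mass function is slightly detuned, the particle follows a Hall motion up to an error proportional to the detuning.
\end{itemize}

The main tool is causality. Non-Hall motions of the exotic particle become infinitely fast as $m^*\to0$ \cite{DH,ZH}. Relativistic spinning particles can likewise have spacelike velocities, and such motions are customarily discarded \cite{TFC}. We use this requirement as a pointwise bound on the momentum.

\section{Relativistic anyons in arbitrary fields}

We work in Souriau's framework \cite{JMS}, as in \cite{AnAn}\footnote{From now on $c=1$, the metric is diag$(1,-1,-1)$ and $\epsilon_{012}=1$. The vector product is defined by $(X\times Y)\cdot Z=\det(X,Y,Z)$ and satisfies $X\times(Y\times Z)=(X\cdot Z)Y-(X\cdot Y)Z$. We put $X_\perp=X-(u\cdot X)u$ and $\|X_\perp\|=\sqrt{-X_\perp\cdot X_\perp}$.}. A state $z=(x,u)$ consists of a spacetime point and a future-pointing unit vector. The momentum is $p=Mu$, and the spin tensor is $S_{\alpha\beta}=s\,\epsilon_{\alpha\beta\gamma}u^\gamma$ with $s\neq0$. The field is a smooth closed two-form, $F_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}f^\gamma$, where $f=(B,\epsilon^{ij}E_j)$. The Hall law, $dx^i/dt=\epsilon^{ij}E_j/B$, thus reads $\dot x\times f=0$. Put
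\begin{equation}
b=esf,\qquad a=b\cdot u=-\half\,e\FS,\qquad M^2=\mu(a),\qquad k=1+\half\,\mu'(a),
\end{equation}
where $\mu$ is a smooth function. Only states with $\mu(a)>0$ are admitted. For (\ref{DHmass}) we have $\mu=m^2-ga$ and $k=1-g/2$.

A \emph{motion} is a $C^1$ curve whose tangent $\dot z\neq0$ lies in the kernel of the closed two-form
\begin{equation}
\sigma(\dot z,\delta z)=\dot p\cdot\delta x-\delta p\cdot\dot x
+s\,u\cdot(\dot u\times\delta u)+e\,f\cdot(\dot x\times\delta x).
\label{sigma}
\end{equation}
It is \emph{causal} if $\dot x\cdot\dot x\geq0$ throughout. We say that the Hall law is \emph{mandatory} in a given field if all causal motions obey it.

Let $\rho=u\cdot\dot x$, and let $\nabla M$ be the spacetime gradient at fixed $u$. The coefficients of $\delta x$ and of $\delta u$ in (\ref{sigma}) give
\begin{align}
\dot p&=e\,\dot x\times f+\rho\,\nabla M,\label{force}\\
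sM\,u\times\dot u&=M^2\dot x_\perp+\half\,\rho\,\mu'\,b_\perp .\label{spin}
\end{align}
The second equation determines $\dot u$ from $\dot x$; in particular, $\dot x\neq0$ along a motion. The vector product of the first with $su$ is
$$
sM\,u\times\dot u=a\,\dot x_\perp-\rho\,b_\perp+s\rho\,u\times\nabla M .
$$
Given (\ref{spin}), the part of (\ref{force}) orthogonal to $u$ is therefore equivalent to
\begin{equation}
(M^2-a)\,\dot x_\perp=-\rho\,W,
\qquad
W=k\,b_\perp-s\,u\times\nabla M .
\label{velocity}
\end{equation}
This is the planar form of the velocity-momentum relation of \cite{JMS,Kunzle}. The remaining component of (\ref{force}) follows when $\rho\neq0$. Indeed, if the two sides of (\ref{force}) differ by $ru$, then $0=\sigma(\dot z,\dot z)=r\rho$.

Two cases will be needed.
\begin{itemize}
\item If $M^2\neq a$, the state is \emph{regular}. The kernel of $\sigma$ is one-dimensional, with $\dot x\propto(M^2-a)u-W$.
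\item If $M^2=a$ and $W=0$, the kernel is three-dimensional. Every $\dot x$ with $\rho\neq0$ is allowed, and hence, by linearity, every $\dot x$.
\end{itemize}

A causal velocity has $\rho\neq0$ and $\|\dot x_\perp\|\leq|\rho|$. Hence \emph{every causal motion, regular or not, satisfies}
\begin{equation}
\|W\|\leq|M^2-a|
\label{causal}
\end{equation}
\emph{at each instant.} At regular states this inequality is also sufficient for the velocity to be causal.

In the rest of the paper $b$ is timelike and future-pointing. This means that the Hall speed is less than that of light and that $esB>0$, as in (\ref{crit}). We write $b=\beta n$, where the unit vector $n$ defines the \emph{Hall frame} and $\beta>0$ is $es$ times the magnetic field in that frame. If $\chi\geq0$ is the rapidity of $u$ relative to $n$, then
\begin{equation}
a=\beta\cosh\chi,\qquad \|b_\perp\|=\beta\sinh\chi=\sqrt{a^2-\beta^2}.
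\end{equation}

\section{The critical field}

Let the field first be constant. Then $W=kb_\perp$, and the Hall lines $u=n$, $\dot x\propto n$ are always motions. At a regular state,
\begin{equation}
\dot x\propto Nu-kb,\qquad N=\mu+\half\,a\mu' .
\label{uniform}
\end{equation}
The factors $D$ and $G$ of \cite{AnAn,DH04} are $D=1-a/M^2$ and $G=N/M^2$. The right-hand side of (\ref{spin}) is now parallel to $b_\perp$, so that $\dot u$ is parallel to $u\times b$ and $a$ is conserved. A regular motion is thus causal forever if it is causal once, and (\ref{causal}) becomes
\begin{equation}
|k(a)|\sqrt{a^2-\beta^2}\leq|\mu(a)-a| .
\label{causal0}
\end{equation}
This provides two tests.
\begin{itemize}
\item[(A)] If (\ref{causal0}) holds for some admitted $a>\beta$ with $\mu(a)\neq a$ and $N(a)\neq0$, the Hall law is not mandatory. Indeed, (\ref{uniform}) is then causal and not parallel to $b$.
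\item[(B)] If (\ref{causal0}) fails for all admitted $a>\beta$, the Hall law is mandatory. A causal motion then has $u=n$ at all times, so $\dot p=0$, and (\ref{force}) gives $\dot x\times f=0$.
\end{itemize}

\medskip\noindent
{\bf (I)} \emph{Let $\mu=m^2-ga$ with $m>0$, and let $\mu(\beta)>0$. The Hall law is mandatory if and only if}
\begin{equation}
\beta=\beta_c\equiv\frac{m^2}{1+g}
\qquad\hbox{\emph{and}}\qquad
g\in(-1,0]\cup[g_*,\infty),\quad g_*=\frac{11+3\sqrt{17}}{4}\simeq5.84 .
\label{range}
\end{equation}

To prove this, note that $N=m^2-3ga/2$ has at most one zero. If $\mu(\beta)\neq\beta$, test (A) applies with $a$ slightly above $\beta$. We must therefore have $\beta=\beta_c$, which requires $g>-1$. Then $\mu-a=-(1+g)(a-\beta_c)$, and for $\chi>0$ the inequality (\ref{causal0}) reads
\begin{equation}
\tanh\frac{\chi}{2}\geq\frac{|2-g|}{2(1+g)} .
\label{gap}
\end{equation}
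For $-1<g\leq0$ the right-hand side is at least $1$, and (B) applies. For $g>0$, positivity of $\mu$ means $\cosh\chi<1+1/g$, that is, $\tanh^2(\chi/2)<1/(1+2g)$. This excludes (\ref{gap}) precisely when
$$
(2-g)^2(1+2g)-4(1+g)^2=g\,(2g^2-11g-4)\geq0,
$$
i.e., when $g\geq g_*$, and then (B) applies again. For $0<g<g_*$ a whole interval of admitted rapidities satisfies (\ref{gap}), and (A) applies. This proves (I).

Take, for example, $g=1$, $m^2=2$ and $\beta=\beta_c=1$. A state with $\cosh\chi=5/4$ has $N=1/8$ and $k=1/2$. By (\ref{uniform}) the particle circles in the Hall frame with speed $3/11$, although the field is critical.

The relativistic conditions $D=0$ and $G=0$ of \cite{AnAn,DH04} involve the momentum as well as the field, whereas (I) concerns the field alone. The field $\beta_c$ is their first critical value, $B=1/\big((1+g)e\theta\big)$. For $g\neq2$ the rapidities allowed by (\ref{gap}) are bounded away from zero, which is why these helices are absent from the non-relativistic theory. The experimental values $g\simeq0$ and $g=-0.44$ quoted in \cite{AnAn} point to the first interval in (\ref{range}).

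\section{Hall plateaux}

We now leave $\mu$ arbitrary and ask for a \emph{plateau}, by which we mean an open interval of field strengths on which the Hall law is mandatory\footnote{No quantization of the conductance is implied.}.

\medskip\noindent
{\bf (II)} \emph{Let $\mu$ be smooth and positive for $a>\beta_1>0$. The Hall law is mandatory in every constant field with $\beta>\beta_1$ if and only if, for all $a>\beta_1$,}
\begin{equation}
M^2=a
\qquad\hbox{\emph{or}}\qquad
M^2=\frac{a_0^3}{a^2}\quad\hbox{\emph{with a constant}}\quad 0<a_0\leq\beta_1 .
\label{plateau}
\end{equation}
\emph{On any plateau, even a bounded one, $\mu$ has one of these two forms, for some $a_0>0$ in the second case.}

\medskip
We begin with the last assertion. Let $I$ be a plateau and $U=\{\beta\in I:\mu(\beta)\neq\beta\}$. If $\beta\in U$, then (\ref{causal0}) holds and $\mu(a)\neq a$ for all $a$ slightly above $\beta$. By (A), $N$ vanishes there. Hence $N=0$ on $U$ and on its closure $\bar U$ in $I$.

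At a point of $\bar U\setminus U$ we have $\mu=a$ and $N=0$, so that $\mu'=-2$. Such a point is an isolated zero of $\mu-a$, and is therefore interior to $\bar U$. Thus $\bar U$ is both open and closed in $I$. If it is empty, $\mu=a$ on $I$. Otherwise $(a^2\mu)'=2aN=0$ on all of $I$, which gives the second form.

Conversely, if $\mu=a$ then $k=3/2$, so (\ref{causal0}) fails for every $a>\beta$ and (B) applies. If $\mu=a_0^3/a^2$ with $a_0\leq\beta_1$, then all states are regular, since $a\geq\beta>a_0$. They have $N=0$, and (\ref{uniform}) is the Hall law.

It remains to exclude $a_0>\beta_1$. Choose $\beta$ between $\beta_1$ and $a_0$. On the circle of momenta with $a=a_0$ we have $M^2=a$ and $k=0$, so the kernel is three-dimensional. Let $u$ run round this circle, and solve (\ref{spin}) with $\rho=1$. We obtain a motion with
$$
\dot x=\frac{1}{a_0}\big(b+sM\,u\times\dot u\big).
$$
For slow rotation this is timelike. It is not parallel to $b$, because $u\times\dot u$ is spacelike and non-zero. This completes the proof of (II).

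\medskip
The gyromagnetic factor, $g=-\mu'(0)$, is a weak-field property, while (\ref{plateau}) only concerns $a>\beta_1$. Any smooth positive interpolation therefore yields \emph{an anyon with prescribed mass $m$ and prescribed $g$, for which the Hall law is mandatory in all fields above a prescribed threshold}. The value $g=2$ is no exception. For $g>-1$ a simple choice is
\begin{equation}
M^2=\max\,\{m^2-ga,\ a\}.
\label{locked}
\end{equation}
It coincides with (\ref{DHmass}) up to the critical value, beyond which $D$ stays at zero instead of becoming negative. The corner at $a=\beta_c$ is never reached when $\beta>\beta_c$.

The two solutions (\ref{plateau}) extend the two effects of \cite{AnAn,DH04}, since they make $D$ and $G$, respectively, vanish identically. The second keeps all momenta and a four-dimensional phase space. For the first, the non-commutativity parameter of a particle at rest in the Hall frame is $s/M^2=1/eB$, so that (\ref{crit}) holds whatever $B$ is. This is what allows us to treat non-uniform fields.

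\section{Non-uniform fields}

Let the field now depend on space and time. Any smooth field $u_*(x)$ of future-pointing unit vectors defines a three-dimensional graph $\Sigma$ in the space of states. The restriction of $\sigma$ to $\Sigma$ is a closed two-form $eF_*$ on spacetime, whose dual vector is
\begin{equation}
f_*^\alpha=f^\alpha+\frac1e\,\epsilon^{\alpha\beta\gamma}
\Big[\p_\beta\big(M_*u_{*\gamma}\big)
+\frac s2\,u_*\cdot\big(\p_\beta u_*\times\p_\gamma u_*\big)\Big].
\label{feff}
\end{equation}
Here $M_*$ is the mass evaluated on $\Sigma$. Effective fields of this kind are familiar from guiding center theory \cite{Littlejohn}. Writing $f_*=(B^*,\epsilon^{ij}E^*_j)$, we define the \emph{generalized Hall law} by
\begin{equation}
\dot x\times f_*=0,
\qquad\hbox{i.e.,}\qquad
\frac{dx^i}{dt}=\epsilon^{ij}\frac{E^*_j}{B^*}\quad\hbox{where } B^*\neq0 .
\label{genHall}
\end{equation}

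A motion contained in $\Sigma$ satisfies (\ref{genHall}), since its tangent annihilates the restricted form. Conversely, \emph{if $M^2=a$ and $W=0$ on $\Sigma$, then the integral curves of $f_*$, lifted to $\Sigma$, are motions wherever $f_*\neq0$.} Indeed, $\ker\sigma$ and the tangent space of $\Sigma$ are then three-dimensional subspaces of a five-dimensional space, and so share a line. That line projects into the kernel of $F_*$, which is spanned by $f_*$.

We measure the non-uniformity by
\begin{equation}
\nu(x)=\frac{|s|\,|T|}{\beta^{3/2}},\qquad T^\alpha_{\ \gamma}=\p^\alpha b_\gamma ,
\end{equation}
where $|T|$ is the Euclidean operator norm of this matrix in the Hall frame at $x$. Thus $\nu$ is the relative change of the field over the length $\sqrt{s/eB}$, which is the magnetic length if $|s|=\hbar$.

\medskip\noindent
{\bf (III)} \emph{Let $M^2=a$ for $a>\beta_1$, and consider any field with $\beta>\beta_1$ and $\nu\leq1$. At each point, the equation $W(x,u)=0$ has exactly one solution $u_*(x)$. It depends smoothly on $x$, and its speed relative to the Hall frame is at most $\nu/2$. Every causal motion has $u=u_*(x)$ and obeys the generalized Hall law (\ref{genHall}) exactly. Conversely, where $f_*\neq0$, every integral curve of $f_*$ is the world line of a motion.}

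\medskip
No assumption is made here on the initial momentum. For the proof, observe that $a\geq\beta>\beta_1$ for all states, so that (\ref{causal}) reduces to $W=0$. By the preceding remarks, only the assertions about $u_*$ remain to be shown.

Since $W$ is orthogonal to $u$, it vanishes if and only if
$$
u\times W=\Big({\textstyle\frac32}\,u\times b+s\nabla M\Big)_\perp=0,
\qquad\hbox{where}\quad \nabla M=\frac{Tu}{2\sqrt a}\,.
$$
In the Hall frame write $u=\gamma\hat u$, with $\hat u=(1,v)$, $|v|<1$ and $\gamma=(1-|v|^2)^{-1/2}$. Then $a=\beta\gamma$ and $u\times b=\beta\gamma\,(0,Jv)$, where $J$ is the rotation by $\pi/2$. A vector $Y=(Y^0,\vec Y)$ is parallel to $u$ if and only if $P_vY\equiv\vec Y-Y^0v$ vanishes. Our equation therefore becomes
\begin{equation}
v=\Phi(v),\qquad
\Phi(v)=\frac{s}{3\beta^{3/2}}\,\big(1-|v|^2\big)^{1/4}\,JP_vT\hat u .
\label{fixed}
\end{equation}
Both $P_v$ and $\hat u$ have Euclidean norm $\sqrt{1+|v|^2}$. The function $(1+y)(1-y)^{1/4}$ attains its maximum on $[0,1]$ at $y=3/5$, and this maximum is less than $3/2$. Hence, on the whole unit disc,
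$$
|\Phi(v)|\leq\frac\nu3\,\big(1+|v|^2\big)\big(1-|v|^2\big)^{1/4}\leq\frac\nu2\,.
$$
All solutions thus lie in the disc $|v|\leq1/2$, which $\Phi$ maps into itself. On that disc $|P_vT\hat u|\leq\frac54|T|$, the derivative of $P_vT\hat u$ has norm at most $2\sqrt{1+|v|^2}\,|T|\leq\sqrt5\,|T|$, and the derivative of $(1-|v|^2)^{1/4}$ has norm at most $1/3$. Consequently
$$
|d\Phi|\leq\frac\nu3\Big(\sqrt5+\frac5{12}\Big)<1 .
$$
So $\Phi$ is a contraction and has a unique fixed point. The latter is smooth in $x$ by the implicit function theorem, and (III) is proved.

\medskip
For a constant field $f_*=f$, and the space of causal motions is the plane with area form $eB\,dx^1\wedge dx^2$. This is the reduced system quantized in \cite{DH}, now obtained for every $B$ above the threshold. When the first two derivatives of the field are small, $f_*$ is close to $f$, so the motions (\ref{genHall}) are indeed timelike. In a static, purely magnetic field, the first-order correction in (\ref{feff}) is a drift along the level lines of $B$ with speed $|\vec\nabla M|/|eB|$, where $M=\sqrt{esB}$.

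The same argument applies to minimal coupling, $M=m$, with no condition on the gradients. Here $W=b_\perp$, and (\ref{causal}) reads $\beta\sinh\chi\leq|m^2-\beta\cosh\chi|$. This says that $\beta e^{\chi}\leq m^2$ or $\beta e^{-\chi}\geq m^2$, i.e.,
\begin{equation}
\chi\leq\big|\ln(\beta/m^2)\big| .
\end{equation}
Thus, \emph{for $g=0$, in any field with $\beta\equiv m^2$, all causal motions obey (\ref{genHall}) with $u_*=n$.} Only the invariant $B^2-\vec E^{\,2}$ has to be constant. This is a relativistic counterpart of the guiding center law of \cite{DH,HP}.

\section{Off the critical case}

We finally show that the effect survives small errors in the field or in the mass function. Consider a slowly varying field on spacetime, $b(x)=\hat b(\lambda x)$ with $\lambda>0$ small. We assume that $\hat b$ takes its values in a fixed compact subset of the open future cone, and that its first three derivatives are bounded. Fix a rapidity $\chi_0>0$. Suppose that, on all states with $\chi\leq\chi_0$, the functions $1/\mu$, $\mu$ and the first four derivatives of $\mu$ are bounded, and that
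\begin{equation}
|k|\geq k_0>0,\qquad
|M^2-a|\leq\delta+q\,|k|\,\beta\sinh\chi,\qquad 0\leq q<1 .
\label{hyp}
\end{equation}
Below, the constants $C$ and the symbols $O(\cdot)$ depend on these bounds and on $s,\chi_0,k_0,q$, but not on $\lambda$ or $\delta$.

Two situations are covered. The first is the original mass (\ref{DHmass}), for any $g>-1$ with $g\neq2$, in a field with $(1+g)|\beta-\beta_c|\leq\delta$. Since $\cosh\chi-1=\tanh(\chi/2)\sinh\chi$, we may take $q=(1+g)\tanh(\chi_0/2)/|k|$. Any $\chi_0$ below the threshold (\ref{gap}) which keeps $\mu$ positive will do. The second is an approximate plateau, $|\mu(a)-a|\leq\delta$ with $|k|\geq k_0$, for which $q=0$.

\medskip\noindent
{\bf (IV)} \emph{If $\lambda+\delta$ is small enough, $W(x,\cdot)$ has a unique zero $u_*(x)$ with $\chi\leq\chi_0$. The detuning $\Delta=\sup_x|M^2-a|_{u=u_*(x)}$ is at most $\delta+C\lambda^2$. Every causal motion which has $\chi\leq\chi_0$ at $t=0$ satisfies}
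\begin{equation}
|u-u_*(x)|\leq C\Delta,\qquad
|\vec x(t)-\vec X(t)|\leq C\Delta\,e^{C\lambda|t|},
\label{stable}
\end{equation}
\emph{where $\vec X$ is the solution of the generalized Hall law (\ref{genHall}) with $\vec X(0)=\vec x(0)$.}

\medskip
The proof has three steps. We first construct $u_*$. For $\chi\leq\chi_0$,
\begin{equation}
\|W\|\geq|k|\,\beta\sinh\chi-C\lambda ,
\label{lower}
\end{equation}
so any zero has $\chi=O(\lambda)$. Now $W$ is a smooth function of $b$, $\p b$ and $u$. It vanishes for $\p b=0$, $u=n$, where its $u$-derivative is $-k\beta$ times the identity. The implicit function theorem gives a unique zero $u_*=n+O(\lambda)$, and shows that $\|W\|\geq|u-u_*|/C$ in a fixed neighbourhood of $n$.

Since $u_*$ is a function of $b$ and $\p b$, we have $\p u_*=O(\lambda)$ and $\p^2u_*=O(\lambda^2)$. It follows that $eB^*$ is bounded away from zero, and that the first derivatives of $eB^*$ and of the Hall velocity $v_*^i=\epsilon^{ij}E^*_j/B^*$ are $O(\lambda)$. Moreover $b\cdot u_*=\beta+O(\lambda^2)$, while $|\mu(\beta)-\beta|\leq\delta$ by (\ref{hyp}). This gives the bound on $\Delta$.

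Next we confine the momentum. By (\ref{causal}), (\ref{hyp}) and (\ref{lower}), a causal state with $\chi\leq\chi_0$ satisfies
$$
(1-q)\,k_0\,\beta\sinh\chi\leq\delta+C\lambda .
$$
Hence $\chi\leq C(\lambda+\delta)<\chi_0$, and by continuity this remains true along the whole motion. In this small disc the $u$-gradient of $M^2-a$, namely $(\mu'-1)b_\perp$, is $O(\lambda+\delta)$. Applying (\ref{causal}) again,
$$
|u-u_*|/C\leq\Delta+C(\lambda+\delta)\,|u-u_*| .
$$
This yields the first inequality in (\ref{stable}).

Lastly we integrate the velocity. Use $t$ as parameter, so that $\dot x$ is bounded by causality and $\dot u$ is bounded by (\ref{spin}). In terms of the spatial part $w$ of $u$, the spin term of $\sigma$ is $(s/u^0)\,\dot w\wedge\delta w$, where $\wedge$ is the planar determinant. Put
$$
w=w_*(x)+\eta,\qquad p=M_*u_*+\pi(x,\eta).
$$
Then $\eta$ and $\pi$ are $O(\Delta)$, and the $x$-derivatives of $\pi$ at fixed $\eta$ are $O(\lambda\Delta)$. Insert into (\ref{sigma}) the variation along the spatial basis vector $\p_i$ at fixed $\eta$, for which $\delta w=\p_iw_*$. The terms which do not involve $\eta$ or $\dot\eta$ add up to $eF_*$, and we find
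$$
eF_*(\dot x,\p_i)+\dot\pi_i+\frac{s}{u^0}\,\dot\eta\wedge\p_iw_*=O(\lambda\Delta).
$$
The first term equals $eB^*\epsilon_{ji}(\dot x^j-v_*^j)$. In the third, the time derivative of $\p_iw_*/u^0$ is $O(\lambda)$. Therefore
$$
eB^*\epsilon_{ji}\big(\dot x^j-v_*^j\big)+\dot\xi_i=O(\lambda\Delta),
\qquad
\xi_i=\pi_i+\frac{s}{u^0}\,\eta\wedge\p_iw_*=O(\Delta).
$$
As in \cite{DH04}, the total derivative can be absorbed into a guiding center,
\begin{equation}
Q^i=x^i+\frac{\epsilon^{ij}\xi_j}{eB^*}
\qquad\Longrightarrow\qquad
\dot Q^i=v_*^i(t,\vec Q)+O(\lambda\Delta),
\end{equation}
where we used $\vec Q-\vec x=O(\Delta)$. Since $v_*$ has Lipschitz constant $C\lambda$, Gronwall's inequality gives $|\vec Q-\vec X|\leq C\Delta\,e^{C\lambda|t|}$. This proves (IV).

\medskip
The estimate (\ref{stable}) concerns the particle itself, and not just its guiding center. It is of order $\Delta$ for times of order $1/\lambda$, the scale on which the field varies, and it reduces to the exact Hall law when $\Delta=0$.

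The power of $\Delta$ cannot be improved. Take the mass (\ref{DHmass}) and a constant field near $\beta_c$, with $\Delta=|\mu(\beta)-\beta|>0$. Then (\ref{causal0}) allows rapidities equal to a small fixed multiple of $\Delta$. As $N(\beta_c)=k\beta_c\neq0$, the corresponding motions are helices, and their radius $|s|M\sinh\chi/\beta$ is of order $\Delta$.

Some questions remain open. Statement (IV) applies as long as a motion stays causal; we have not determined how long this lasts in a general detuned field. The plateau mass $M^2=-\half\,e\FS$ is singled out by (II), but we have not derived it from a microscopic model. Finally, our treatment is classical and in flat space. The critical sectors of \cite{BCDFG} suggest looking for a similar plateau in a gravitational field.

\end{document}
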